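\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\eps}{\varepsilon}

\title[Boundedness of Gaussian operators]{Polar decomposition and boundedness of Gaussian operators on Fock spaces with infinitely many modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Gaussian operators which are bounded on the bosonic or the fermionic Fock space over an infinite-dimensional Hilbert space. This closes the gap between the necessary and the sufficient conditions of Yu.~Neretin, and extends the criteria of Shale and Shale--Stinespring to non-unitary operators. For bosons, we also determine the logarithm of the norm up to a universal factor, and we characterize the quadratic Hamiltonians which are bounded from below. The proof starts from the polar decomposition in finite dimension. Dilating its selfadjoint part yields a factorization of the classical dissipation matrix, with bounds independent of the number of modes.
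\end{abstract}

\maketitle

\section{Introduction}

We study the Gaussian operators on the bosonic and fermionic Fock spaces. These are the normally ordered products
\begin{equation}\label{eq:B}
B[S]=\exp\Big(\frac12\sum_{j,k}K_{jk}a_j^*a_k^*\Big)\,\Gamma(L)\,\exp\Big(\frac12\sum_{j,k}M_{jk}a_ka_j\Big),\qquad
S=\begin{pmatrix}K&L\\L^T&M\end{pmatrix},
\end{equation}
where $\Gamma(L)$ is the second quantization of $L$, and $K,M$ are symmetric for bosons and skew-symmetric for fermions. Up to scalar factors, they appear as implementers of Bogoliubov transformations, as density matrices of quasi-free states, as propagators of quadratic Hamiltonians, and as amplitudes of free conformal field theories \cite{Ber,DG,Ner96}. With finitely many bosonic modes, the bounded ones form the oscillator semigroup \cite{How,Hor}.

With infinitely many modes, it is already a problem to decide whether $B[S]$ is bounded. When $S$ comes from a Bogoliubov transformation, the answer is given by the Hilbert--Schmidt conditions of Shale \cite{Sha} and Shale--Stinespring \cite{SS}. In general, Neretin \cite{Ner90,Ner96} found necessary conditions, and proved boundedness under an additional spectral gap or trace class assumption. To our knowledge, the gap between these conditions has remained open. In this paper we close it for both statistics. For bosons, the missing condition turns out to be that
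\begin{center}
\emph{the off-diagonal blocks of $(1-SS^*)^{1/2}$ are Hilbert--Schmidt.}
\end{center}

Our starting point is the method of Alphonse and Bernier \cite{AB}, who used it to describe the smoothing effects of quadratic semigroups on $L^2(\mathbb R^n)$. They compute the polar decomposition on the classical side, discard the unitary factor, and compare the selfadjoint factor with an explicit nonnegative matrix measuring the dissipation. In our setting the decomposition reads
\[
B[S]=\Vert B[S]\Vert\,\big(U\Gamma(\Lambda)U^*\big)\,(UV),\qquad 0<\Lambda\le1,
\]
and for bosons the dissipation matrix is $1-SS^*$. We need a comparison which is uniform in the dimension, whereas $U$ and $V$ admit no uniform bound. To obtain it, we write the selfadjoint factor as a corner of a unitary operator on twice as many modes. The Hilbert--Schmidt quantities occurring in Shale's theorem for this larger operator are controlled by $\Vert B[S]\Vert$ alone, and they provide a factorization of the dissipation matrix. This gives the necessary conditions. Sufficiency follows from an explicit dilation for bosons, and from determinant inequalities for fermions.

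\subsubsection*{Outline of the work} The results are stated and compared with the literature in Section \ref{sec:results}. Section \ref{sec:polar} contains the polar decomposition and the factorization in finite dimension. Bosons are treated in Section \ref{sec:bosons}, fermions in Section \ref{sec:fermions}, and quadratic Hamiltonians in Section \ref{sec:ham}. Three lemmas on block operators are proved in the appendix, Section \ref{sec:app}.

\subsubsection*{Convention} We set $\eps=1$ for bosons and $\eps=-1$ for fermions. The modes are indexed by a finite or countable set $I$, usually $\{1,\dots,n\}$ or $\{1,2,\dots\}$. The norm of an unbounded sesquilinear form is $+\infty$.

\subsubsection*{Notations}
\begin{enumerate}[label=\textbf{\arabic*.},leftmargin=*]
\item $X^T$, $\overline X$ and $X^*$ are the transpose, the conjugate and the adjoint of a matrix $X$. The operator norm is $\Vert X\Vert$ and the Hilbert--Schmidt norm is $\Vert X\Vert_2$.
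\item $P_1,P_2$ are the projections of $\ell^2(I)\oplus\ell^2(I)$ onto its two summands, and $J=P_1-P_2$. The blocks of an operator $X$ on this space are denoted by $X_{ij}$.
\item $X_+$ and $X_-$ are the positive and negative parts of a selfadjoint operator $X=X_+-X_-$.
\item $a$ and $a^*$ are the columns $(a_j)_j$ and $(a_j^*)_j$. Thus $(Ka^*)_j=\sum_kK_{jk}a_k^*$.
\end{enumerate}

\section{Formalism and main results}\label{sec:results}

\subsection{Gaussian operators and their defect}
The Fock space is generated by a unit vector $\Omega$ and by operators satisfying
\[
a_j\Omega=0,\qquad a_ja_k-\eps a_ka_j=0,\qquad a_ja_k^*-\eps a_k^*a_j=\delta_{jk}.
\]
Let $\mathcal P$ be the dense subspace obtained by applying polynomials in the $a_j^*$ to $\Omega$. The operator $\Gamma(L)$ is determined by $\Gamma(L)\Omega=\Omega$ and $\Gamma(L)a_j^*=(L^Ta^*)_j\Gamma(L)$.

Let $K,L,M$ be arbitrary complex matrices with $K^T=\eps K$ and $M^T=\eps M$, and set $A_M=\frac12\sum M_{jk}a_ka_j$. We give a meaning to \eqref{eq:B} as the sesquilinear form
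\[
\langle B[S]f,g\rangle=\big\langle\Gamma(L)e^{A_M}f,\,e^{A_{\overline K}}g\big\rangle,\qquad f,g\in\mathcal P,
\]
in which all the sums are finite. Note that $\langle B[S]\Omega,\Omega\rangle=1$. The entries of $L$ are the matrix elements of $B[S]$ between one-particle states, and those of $K$ and $M$ are read between $\Omega$ and two-particle states.

The compression of $B[S]$ to the Fock space of a subset of the modes is obtained by truncating $K,L,M$. In particular, if $S_n$ is the truncation to the first $n$ modes, then
\begin{equation}\label{eq:trunc}
\Vert B[S]\Vert=\sup_{n}\Vert B[S_n]\Vert.
\end{equation}

When $S$ is bounded, we call \emph{defect} of $S$ the selfadjoint operator
\begin{equation}\label{eq:defect}
\Delta(S)=P_1+\eps P_2-S(\eps P_1+P_2)S^*=
\begin{cases}1-SS^*&\text{for bosons,}\\ J+SJS^*&\text{for fermions.}\end{cases}
\end{equation}
It vanishes for the matrices $S$ which come from Bogoliubov transformations.

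\subsection{Boundedness of bosonic Gaussian operators}
We first recall what is known, see \cite{NNO,Ner90} and \cite[Chapter VI]{Ner96}. If $B[S]$ is bounded, then
\begin{enumerate}[label=(\roman*)]
\item $S$ is a contraction;
\item $K$ and $M$ are Hilbert--Schmidt, with $\Vert K\Vert<1$ and $\Vert M\Vert<1$.
\end{enumerate}
These conditions are sufficient in finite dimension, but not in general. Neretin proved that they become sufficient if $\Vert S\Vert<1$, or if $K$ and $M$ are trace class. Olshanski \cite{Ols} computed the norm in finite dimension; see also \cite{Vio} for quadratic semigroups. Combined with \eqref{eq:trunc}, such a formula expresses $\Vert B[S]\Vert$ through a sequence of auxiliary eigenvalue problems. The main result of this paper is a condition on $S$ itself.

\begin{thm}\label{thm:bosons}
The bosonic Gaussian operator $B[S]$ is bounded if and only if $S$ satisfies {\rm(i)}, {\rm(ii)} and
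\begin{enumerate}[label={\rm(\roman*)},start=3]
\item $P_1(1-SS^*)^{1/2}P_2$ is Hilbert--Schmidt.
\end{enumerate}
In that case, $B[S]$ is a multiple of a compression of a Bogoliubov unitary, and
\begin{equation}\label{eq:twosided}
\frac1{12}\,\mathcal E(S)\le\log\Vert B[S]\Vert\le\frac72\,\mathcal E(S),
\end{equation}
where
\[
\mathcal E(S)=\big\Vert P_1(1-SS^*)^{1/2}P_2\big\Vert_2^2-\log\det(1-K^*K)-\log\det(1-M^*M).
\]
\end{thm}

The estimate \eqref{eq:twosided} holds for any number of modes. We have not tried to optimize its constants.

Condition (iii) can be checked without extracting a square root. For a nonnegative block matrix $D$, we set
\begin{equation}\label{eq:phi}
\varphi(D)=\sup_Z\Big[2\Rea\Tr(Z^*D_{12})-\Tr(Z^*D_{11}Z)-\Tr(ZD_{22}Z^*)\Big],
\end{equation}
where $Z$ runs over the matrices with finitely many nonzero entries. If $D_{11}$ and $D_{22}$ are diagonal, with entries $d_j$ and $d_k'$, then $\varphi(D)=\sum_{j,k}|(D_{12})_{jk}|^2/(d_j+d'_k)$, with the convention $0/0=0$.

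\begin{cor}\label{cor:explicit}
Assume {\rm(i)} and {\rm(ii)}. The bosonic operator $B[S]$ is bounded if and only if
\[
\varphi(1-SS^*)=\int_0^{\infty}\Big\Vert e^{-\frac t2(1-KK^*-LL^*)}\,\big(K\overline L+LM^*\big)\,e^{-\frac t2(1-L^T\overline L-MM^*)}\Big\Vert_2^2\,\mathrm dt<\infty.
\]
\end{cor}

\begin{rk}
Both theorems of Neretin follow. If $\Vert S\Vert<1$, the integrand above decays exponentially. If $K$ and $M$ are trace class, so is $\Delta-J\Delta J$, where $\Delta=1-SS^*$. Then (iii) follows from the Powers--St\o rmer inequality $\Vert X^{1/2}-Y^{1/2}\Vert_2^2\le\Tr|X-Y|$ for $X,Y\geq0$, see \cite{PS}.
\end{rk}

\begin{ex}
Let $K=\mathrm{diag}(\kappa_j)$ and $L=\mathrm{diag}(\lambda_j)$, with $\kappa_j>0$, $\lambda_j\geq\frac12$, $\kappa_j+\lambda_j\le1$ and $\sum\kappa_j^2<\infty$.

If $M=K$, then $\varphi(1-SS^*)=\sum2\kappa_j^2\lambda_j^2/(1-\kappa_j^2-\lambda_j^2)$. Hence $B[S]$ is bounded exactly when $\sum\kappa_j^2/(1-\lambda_j)<\infty$. For $\kappa_j=1/(2j)$, this holds when $1-\lambda_j=1/(2\sqrt j)$, a case covered by neither of Neretin's theorems, and it fails when $1-\lambda_j=1/(2j)$.

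If $M=-K$, then $K\overline L+LM^*=0$ and $B[S]$ is always bounded. Thus boundedness cannot be decided from the singular values of the three blocks.
\end{ex}

Linear terms in the exponent can be included. For $p=(p_1,p_2)\in\mathbb C^I\times\mathbb C^I$, define the form $B[S,p]=e^{p_1\cdot a^*}B[S]e^{p_2\cdot a}$ on $\mathcal P$. The case $K=M=0$ contains the composition operators studied by Le \cite{Le}.

\begin{prop}\label{prop:linear}
For bosons, the identity $\Vert B[S,p]\Vert=e^{m(S,p)}\Vert B[S]\Vert$ holds in $[1,+\infty]$, where
\[
m(S,p)=\sup_x\Big[\Rea\Big(\frac12x^TSx+p^Tx\Big)-\frac12|x|^2\Big]
\]
and $x$ runs over the finitely supported vectors.
\end{prop}

\subsection{Boundedness of fermionic Gaussian operators}
For fermions, the operators \eqref{eq:B} are called Berezin operators in \cite[Chapter IV]{Ner96}. They are always bounded in finite dimension, so no analogue of (i) is required. The known sufficient conditions again involve a spectral gap or trace class assumptions, see \cite{Ner96} and, for charged fermions, \cite{Ten}. The defect now has no sign. The criterion says that, up to trace class errors, its positive part lives on the first summand and its negative part on the second.

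\begin{thm}\label{thm:fermions}
The fermionic Gaussian operator $B[S]$ is bounded if and only if $L$ is bounded, $K$ and $M$ are Hilbert--Schmidt, and the defect $\Delta=J+SJS^*$ satisfies
\[
\tau(\Delta):=\Tr(P_2\Delta_+P_2)+\Tr(P_1\Delta_-P_1)<\infty.
\]
In that case, setting $\mathcal E'(S)=\Vert K\Vert_2^2+\Vert M\Vert_2^2+\tau(\Delta)$, we have
\begin{equation}\label{eq:fermi}
\frac14\log\Big(1+\frac12\mathcal E'(S)\Big)\le\log\Vert B[S]\Vert\le\big(1+\Vert L\Vert^2\big)\,\mathcal E'(S).
\end{equation}
\end{thm}

\begin{ex}
Let $K=M=\bigoplus_j\kappa_j\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $L=\bigoplus_j\lambda_jI_2$, with $0<\kappa_j\le1$, $\frac12\le\lambda_j\le1$ and $\sum\kappa_j^2<\infty$. With $d_j=1+\kappa_j^2-\lambda_j^2$, one finds
\[
\tau(\Delta)=2\sum_j\Big(\sqrt{d_j^2+4\lambda_j^2\kappa_j^2}-d_j\Big).
\]
Hence $B[S]$ is bounded exactly when $\sum\kappa_j^2/(1-\lambda_j+\kappa_j)<\infty$. This interpolates between the Hilbert--Schmidt and the trace class conditions.
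\end{ex}

\subsection{Semiboundedness of bosonic quadratic Hamiltonians}
Theorem \ref{thm:bosons} has an infinitesimal counterpart. Given a Hermitian matrix $h$ and a symmetric matrix $k$, not necessarily bounded, consider the form on $\mathcal P$ and the block matrix
\[
H=\sum_{i,j}h_{ij}a_i^*a_j+\frac12\sum_{i,j}\big(k_{ij}a_i^*a_j^*+\overline k_{ij}a_ia_j\big),\qquad
\mathcal A=\begin{pmatrix}h&k\\\overline k&\overline h\end{pmatrix}.
\]
Sufficient conditions for $H$ to be bounded from below can be found in \cite{Ber,BD,NNS,Der}. For instance, the one of Nam, Napi\'orkowski and Solovej \cite{NNS} involves $\Tr(k\overline h^{-1}k^*)$. For diagonal $h$ this is $\sum|k_{ij}|^2/h_j$, which may be infinite while $\varphi(\mathcal A)=\sum|k_{ij}|^2/(h_i+h_j)$ is finite.

\begin{thm}\label{thm:ham}
The form $H$ is bounded from below if and only if $\mathcal A\geq0$ on finitely supported vectors and $\varphi(\mathcal A)<\infty$. In that case,
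\[
-4\,\varphi(\mathcal A)\le\inf_{f\in\mathcal P,\ \Vert f\Vert=1}\langle Hf,f\rangle\le-\frac14\,\varphi(\mathcal A).
\]
\end{thm}

The quantity $-\frac12\varphi(\mathcal A)$ is the second order term in the perturbative expansion of the ground state energy, for which we refer to \cite{Der}. So this term is correct up to a universal factor in the whole region $\mathcal A\geq0$.

\section{Polar decomposition and dilation in finite dimension}\label{sec:polar}

Except in Proposition \ref{prop:classical}, the number $n$ of modes is finite in this section. Both statistics are treated together.

\subsection{The classical-quantum correspondence}
Let $B=B[S]$. Commuting $a$ and $a^*$ through the three factors of \eqref{eq:B} gives
\begin{equation}\label{eq:egorov}
uB=Bv,\qquad\text{where}\quad u=\begin{pmatrix}a-Ka^*\\-L^Ta^*\end{pmatrix},\quad v=\begin{pmatrix}La\\Ma-a^*\end{pmatrix}.
\end{equation}
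These $2n$ relations express each matrix element of $B$ between monomials in terms of matrix elements of lower total degree. Therefore they determine $B$ up to a scalar.

Let $\mathcal V$ be the complex span of the $a_j$ and $a_j^*$. It carries the bilinear form $\{w,w'\}=ww'-\eps w'w$ and the nondegenerate Hermitian form $(w|w')=\{w,w'^*\}$. We have
\[
(a_j|a_k)=\delta_{jk},\qquad (a_j^*|a_k^*)=-\eps\delta_{jk},\qquad (a_j|a_k^*)=0.
\]
Hence the Gram matrices of the components of $u$ and of $v$ are
\begin{equation}\label{eq:gram}
G_u=P_1-\eps SP_1S^*,\qquad G_v=SP_2S^*-\eps P_2,\qquad\text{and}\qquad G_u-G_v=\Delta(S).
\end{equation}

A \emph{Bogoliubov unitary} is a unitary operator $U$ such that $UaU^*=\alpha a+\beta a^*$ for some bounded matrices $\alpha,\beta$ defining an invertible transformation. We use the following classical facts, see \cite{Sha}, \cite[Chapter II]{Ber}, and also \cite{DG,Ner96}.

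\begin{prop}\label{prop:classical}
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item The vector $\exp(\frac12\sum K_{jk}a_j^*a_k^*)\Omega$ has finite norm if and only if $K$ is Hilbert--Schmidt and, for bosons, $\Vert K\Vert<1$. The fourth power of its norm is then $\det(1-\eps K^*K)^{-\eps}$.
\item With finitely many modes, every Bogoliubov unitary $U$ such that $\gamma=\langle U\Omega,\Omega\rangle\neq0$ can be written as $U=\gamma B[S]$ with $\Delta(S)=0$.
\item For bosons, if $S$ is unitary and satisfies {\rm(ii)}, then $\det(1-K^*K)^{1/4}B[S]$ is a Bogoliubov unitary.
\end{enumerate}
\end{prop}

In (b), the equation $\Delta(S)=0$ is simply $G_u=G_v$, which follows from $u=UvU^*$. Statement (c) is Berezin's normally ordered form of Shale's theorem, for the transformation $a\mapsto L^{-1}(a-Ka^*)$. Applying (a) to $B[S]\Omega$ and $B[S]^*\Omega$ gives, for any number of modes,
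\begin{equation}\label{eq:vac}
\det(1-\eps K^*K)^{-\eps}\le\Vert B[S]\Vert^4,\qquad\det(1-\eps M^*M)^{-\eps}\le\Vert B[S]\Vert^4.
\end{equation}
Both are equalities when $B[S]$ is a multiple of a unitary operator.

\subsection{The polar decomposition}
We say that $S$ is \emph{regular} if $L$ is invertible and, for bosons, $\Vert S\Vert<1$. When $\Vert S\Vert<1$, the kernel of the bosonic operator $B[S]$ in the Schr\"odinger representation is a Gaussian function of the Schwartz class, which depends continuously on $S$. So $B[S]$ is bounded, depends continuously on $S$, and satisfies \eqref{eq:egorov} on the Schwartz space.

The next result is known in several forms \cite{How,Ols,Ner96,BR1,BR2}. We prove it by the route of \cite[Section 3]{AB}, that is, by diagonalizing the classical counterpart of the selfadjoint part.

\begin{prop}\label{prop:polar}
Let $S$ be regular. There exist Bogoliubov unitaries $U,V$ and a matrix $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$, with $0<\lambda_j\le1$, such that
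\[
B[S]=\Vert B[S]\Vert\,U\Gamma(\Lambda)V.
\]
Moreover, the eigenvalues of $G_v^{-1}G_u$ are $\lambda_1^{\pm2},\dots,\lambda_n^{\pm2}$.
\end{prop}

\begin{proof}
Since $L$ is invertible, the components of $u$ and those of $v$ form two bases of $\mathcal V$. Let $T$ be the linear map sending $v_i$ to $u_i$, so that $(Tw)B=Bw$ for all $w\in\mathcal V$. Using this relation twice, we get $\{Tw,Tw'\}B=B\{w,w'\}$. Thus $T$ preserves $\{\cdot,\cdot\}$, and its adjoint for $(\cdot|\cdot)$ is $T^\sharp w=(T^{-1}w^*)^*$.

The map $A=T^\sharp T$ is selfadjoint for $(\cdot|\cdot)$, has the same eigenvalues as $G_v^{-1}G_u$, and satisfies
\begin{equation}\label{eq:sym}
(Aw)^*=A^{-1}w^*.
\end{equation}
We claim that $A$ is diagonalizable with positive eigenvalues. For fermions this is clear, because $(\cdot|\cdot)$ is positive definite.

For bosons, \eqref{eq:gram} shows that the form $((A-1)w|w')$ has the matrix $1-SS^*>0$ in the basis $(v_i)$. The map $A$ is selfadjoint for this scalar product. So it is diagonalizable, with real eigenvalues $\kappa\neq0,1$, and each eigenvector $w$ satisfies $(\kappa-1)(w|w)>0$. By \eqref{eq:sym}, $w^*$ is an eigenvector for $1/\kappa$, and $(w^*|w^*)=-(w|w)$. Hence $\kappa-1$ and $1/\kappa-1$ have opposite signs, which forces $\kappa>0$.

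In both cases, the eigenspaces of $A$ are mutually orthogonal, the form $(\cdot|\cdot)$ is positive definite on those with $\kappa\geq1$, and $w\mapsto w^*$ exchanges $\kappa$ and $1/\kappa$. We choose an orthonormal basis in each eigenspace with $\kappa>1$. The eigenvalue $1$ can occur only for fermions. Its eigenspace has even dimension and admits an orthonormal basis of selfadjoint elements $e_1,\dots,e_{2r}$, and there we choose the vectors $(e_{2l-1}+ie_{2l})/\sqrt2$. Altogether we obtain $c_1,\dots,c_n\in\mathcal V$ with
\[
Ac_j=\lambda_j^{-2}c_j,\qquad 0<\lambda_j\le1,\qquad(c_j|c_k)=\delta_{jk},\qquad\{c_j,c_k\}=0.
\]
The elements $b_j=\lambda_jTc_j$ also satisfy $(b_j|b_k)=\delta_{jk}$ and $\{b_j,b_k\}=0$. Furthermore,
\[
(Tc_j^*)^*=(T^\sharp)^{-1}c_j=TA^{-1}c_j=\lambda_jb_j.
\]
Consequently $b_jB=\lambda_jBc_j$ and $Bc_j^*=\lambda_jb_j^*B$.

By the uniqueness theorems of Stone--von Neumann and Jordan--Wigner, there are Bogoliubov unitaries with $b_j=Ua_jU^*$ and $c_j=V^*a_jV$. For bosons they are metaplectic, so they preserve the Schwartz space. The operator $U^*BV^*$ then satisfies \eqref{eq:egorov} with $K=M=0$ and $L=\Lambda$. It is therefore a multiple of $\Gamma(\Lambda)$. We conclude by noting that $\Vert\Gamma(\Lambda)\Vert=1$ and absorbing a phase in $U$.
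\end{proof}

\subsection{A dimension-free factorization of the defect}
The following proposition is the central step of the paper. The idea of viewing Gaussian contractions as corners of Bogoliubov unitaries belongs to the semigroup approach of \cite{NNO}. What we exploit is that the dilation given by the polar decomposition loses nothing in norm.

\begin{prop}\label{prop:factor}
Let $S$ be regular. There exist $2n\times n$ matrices $Y_1,Y_2$ such that
\[
\Delta(S)=\eps Y_1Y_1^*+Y_2Y_2^*
\]
and
\[
\Vert K\Vert_2^2+\Vert M\Vert_2^2+2\Vert P_1Y_1\Vert_2^2+2\Vert P_2Y_2\Vert_2^2\le
\begin{cases}8\log\Vert B[S]\Vert&\text{for bosons,}\\2\big(\Vert B[S]\Vert^4-1\big)&\text{for fermions.}\end{cases}
\]
\end{prop}

\begin{proof}
We add $n$ new modes. The enlarged Fock space is the tensor square of the original one, with annihilation operators $a_j\otimes1$ and $\eps^N\otimes a_j$, where $N=\sum a_j^*a_j$.

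Let $U,V,\Lambda$ be given by Proposition \ref{prop:polar}. For fermions, $U^*(-1)^NU$ anticommutes with $\mathcal V$, hence equals $\pm(-1)^N$, and the same holds for $V$. So for both statistics $U\otimes1$ and $V\otimes1$ are Bogoliubov unitaries. Consequently, so is
\[
\widetilde U=(U\otimes1)\,\Gamma(W)\,(V\otimes1),\qquad W=\begin{pmatrix}\Lambda&(1-\Lambda^2)^{1/2}\\(1-\Lambda^2)^{1/2}&-\Lambda\end{pmatrix},
\]
because $W$ is a unitary matrix.

The compression of $\widetilde U$ to the Fock space of the old modes is $U\Gamma(\Lambda)V=B[S]/\Vert B[S]\Vert$. In particular, its vacuum expectation is $1/\Vert B[S]\Vert$. Proposition \ref{prop:classical}(b) gives
\[
B[\widetilde S]=\Vert B[S]\Vert\,\widetilde U,\qquad\Delta(\widetilde S)=0,
\]
for a matrix $\widetilde S$, with blocks $\widetilde K,\widetilde L,\widetilde M$, whose truncation to the old modes is $S$. The equality case of \eqref{eq:vac} reads
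\begin{equation}\label{eq:exact}
\det(1-\eps\widetilde K^*\widetilde K)^{-\eps}=\det(1-\eps\widetilde M^*\widetilde M)^{-\eps}=\Vert B[S]\Vert^4.
\end{equation}

Consider the $2n$ rows of $\widetilde S$ indexed by old modes. After reordering the columns, they form a matrix $(S,Y_1,Y_2)$, where $Y_i$ collects the columns indexed by the new modes of the $i$-th summand. The corresponding diagonal block of the equation $\Delta(\widetilde S)=0$ is
\[
\Delta(S)-\eps Y_1Y_1^*-Y_2Y_2^*=0.
\]
Next, $K$, $P_1Y_1$ and $\eps(P_1Y_1)^T$ are three of the four blocks of $\widetilde K$. Thus $\Vert K\Vert_2^2+2\Vert P_1Y_1\Vert_2^2\le\Vert\widetilde K\Vert_2^2$, and likewise $\Vert M\Vert_2^2+2\Vert P_2Y_2\Vert_2^2\le\Vert\widetilde M\Vert_2^2$. The estimate now follows from \eqref{eq:exact} and the inequalities $\Tr X\le-\log\det(1-X)$ for $0\le X<1$, and $1+\Tr X\le\det(1+X)$ for $X\geq0$.
\end{proof}

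\section{Boundedness in the bosonic case}\label{sec:bosons}

In this section $\eps=1$. We prove Theorem \ref{thm:bosons}, Corollary \ref{cor:explicit} and Proposition \ref{prop:linear}. We shall use the coherent states $e_w=e^{w\cdot a^*}\Omega$, with $w$ finitely supported. They have norm $e^{|w|^2/2}$. Whenever $B[S,p]$ is bounded, they satisfy
\begin{equation}\label{eq:kernel}
\big\langle B[S,p]e_{x_2},e_{\overline x_1}\big\rangle=\exp\Big(\frac12x^TSx+p^Tx\Big),\qquad x=(x_1,x_2).
\end{equation}
We also record that, for $0<r<1$,
\begin{equation}\label{eq:scaling}
B[r^2S,rp]=r^NB[S,p]r^N.
\end{equation}
The norm of this form increases to $\Vert B[S,p]\Vert$ as $r$ increases to $1$.

\subsection{Necessity and the lower bound}
Assume that $B[S]$ is bounded. By \eqref{eq:kernel} and homogeneity, $\Rea(x^TSx)\le|x|^2$ for all finitely supported $x$. Since $S$ is symmetric, this is condition (i). Condition (ii) follows from Proposition \ref{prop:classical}(a), and \eqref{eq:vac} gives
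\begin{equation}\label{eq:low1}
-\log\det(1-K^*K)-\log\det(1-M^*M)\le8\log\Vert B[S]\Vert.
\end{equation}
It remains to prove that
\begin{equation}\label{eq:low2}
\big\Vert P_1(1-SS^*)^{1/2}P_2\big\Vert_2^2\le4\log\Vert B[S]\Vert.
\end{equation}

Suppose first that there are finitely many modes. If $S$ is regular, \eqref{eq:low2} results from Proposition \ref{prop:factor} and Lemma \ref{lem:sqrt}. It extends by continuity to all $S$ with $\Vert S\Vert<1$, and then by \eqref{eq:scaling} to all contractions.

With infinitely many modes, we extend the truncations $S_n$ by zero. They are contractions, and $S_n\to S$, $S_n^*\to S^*$ strongly. Hence $(1-S_nS_n^*)^{1/2}$ converges strongly to $(1-SS^*)^{1/2}$. Fatou's lemma and \eqref{eq:trunc} then give \eqref{eq:low2}.

This proves (iii). Adding \eqref{eq:low1} and \eqref{eq:low2} yields the lower bound in \eqref{eq:twosided}.

\subsection{Sufficiency and the upper bound}
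Assume (i), (ii) and (iii), and set $R=(1-SS^*)^{1/2}$. Since $S$ is symmetric, $R^T=(1-S^*S)^{1/2}$. Therefore the Halmos dilation \cite{Hal}
\[
\widetilde S=\begin{pmatrix}S&R\\R^T&-S^*\end{pmatrix}
\]
is both unitary and symmetric.

It acts on two copies of $\ell^2(I)\oplus\ell^2(I)$, which we regroup as follows. The first summand of the first copy is put together with the second summand of the second copy, and the two remaining summands are put together. For this splitting, the blocks of $\widetilde S$ are
\[
\widetilde K=\begin{pmatrix}K&R_{12}\\R_{12}^T&-M^*\end{pmatrix},\qquad
\widetilde L=\begin{pmatrix}L&R_{11}\\R_{22}^T&-L^*\end{pmatrix},\qquad
\widetilde M=\begin{pmatrix}M&R_{21}\\R_{21}^T&-K^*\end{pmatrix}.
\]
The form $B[S]$ is a compression of $B[\widetilde S]$. By (ii) and (iii), $\widetilde K$ and $\widetilde M$ are Hilbert--Schmidt, with
\begin{equation}\label{eq:Ktilde}
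\Vert\widetilde K\Vert_2^2=\Vert K\Vert_2^2+\Vert M\Vert_2^2+2\Vert R_{12}\Vert_2^2.
\end{equation}
To apply Shale's theorem, we must keep their singular values away from $1$.

\begin{lem}\label{lem:gap}
Let $t_1\geq t_2\geq\dots$ be the eigenvalues of $\widetilde K\widetilde K^*$, and let $s_1\geq s_2\geq\dots$ be those of $KK^*\oplus M^*M$. Then $1-t_j\geq(1-s_j)^2/25$ for all $j$.
\end{lem}

\begin{proof}
Let $x=(x_1,x_2)$ and
\[
y=\widetilde L^*x=\big(L^*x_1+R_{22}^Tx_2,\ R_{11}x_1-Lx_2\big).
\]
The terms containing $L$ cancel in the real part below, so that
\[
\rho:=\langle R_{11}x_1,x_1\rangle+\langle R_{22}^Tx_2,x_2\rangle=\Rea\big(\langle y_2,x_1\rangle+\langle y_1,x_2\rangle\big)\le|x||y|.
\]
Since $0\le R\le1$, we have $R_{ii}^2\le R_{ii}$, and hence
\[
|L^*x_1|^2+|Lx_2|^2\le2|y|^2+2\rho.
\]
Moreover, the inequality $1-SS^*\le R$ gives $1-KK^*-LL^*\le R_{11}$ and, after transposition, $1-M^*M-L^*L\le R_{22}^T$. Using $|y|\le|x|$, we obtain
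\[
\langle(1-KK^*)x_1,x_1\rangle+\langle(1-M^*M)x_2,x_2\rangle\le3\rho+2|y|^2\le5|x||y|.
\]
Thus $|\widetilde L^*x|\geq(1-s_j)|x|/5$ on a subspace of codimension $j-1$. As $\widetilde K\widetilde K^*=1-\widetilde L\widetilde L^*$, the min-max principle concludes the proof.
\end{proof}

By (ii), the lemma shows that $\Vert\widetilde K\Vert<1$. Exchanging the roles of the two summands, we also get $\Vert\widetilde M\Vert<1$. According to Proposition \ref{prop:classical}(c), $B[\widetilde S]$ is a multiple of a Bogoliubov unitary. So $B[S]$ is bounded, and
\[
4\log\Vert B[S]\Vert\le-\sum_j\log(1-t_j).
\]
If $t_j\le\frac12$, then $-\log(1-t_j)\le2t_j$. If $t_j>\frac12$, Lemma \ref{lem:gap} gives
\[
-\log(1-t_j)\le\log25-2\log(1-s_j)\le7t_j-2\log(1-s_j).
\]
We sum over $j$, and use \eqref{eq:Ktilde} together with $s_j\le-\log(1-s_j)$. This gives
\[
4\log\Vert B[S]\Vert\le14\Vert R_{12}\Vert_2^2-9\sum_j\log(1-s_j)\le14\,\mathcal E(S),
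\]
and completes the proof of Theorem \ref{thm:bosons}.

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
Let $\Delta=1-SS^*$. By Lemma \ref{lem:phi}, condition (iii) is equivalent to $\varphi(\Delta)<\infty$. The block $\Delta_{12}=-(K\overline L+LM^*)$ is Hilbert--Schmidt, and $\mathcal LZ=\Delta_{11}Z+Z\Delta_{22}$ defines a bounded nonnegative operator on the space of Hilbert--Schmidt matrices. By density and the spectral theorem, the supremum in \eqref{eq:phi} equals $\int_0^\infty\Vert e^{-t\mathcal L/2}\Delta_{12}\Vert_2^2\,\mathrm dt$. This is the stated integral.
\end{proof}

\subsection{Linear terms}
We now prove Proposition \ref{prop:linear}. All three quantities in its statement are increasing limits of their truncations, so we may assume that there are finitely many modes. If $\Vert S\Vert>1$, both sides are infinite by \eqref{eq:kernel}. We have
\[
m(r^2S,rp)=\sup_x\Big[\Rea\Big(\frac12x^TSx+p^Tx\Big)-\frac{|x|^2}{2r^2}\Big],
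\]
which increases to $m(S,p)$ as $r$ increases to $1$. By \eqref{eq:scaling}, we may therefore assume that $\Vert S\Vert<1$.

In that case $B[S,p]$ is Hilbert--Schmidt, and the supremum defining $m(S,p)$ is attained at a point $\xi$ such that $S\xi+p=\overline\xi$. Denoting by $k_p(x)$ the kernel \eqref{eq:kernel}, we get
\[
k_p(x+\xi)\,e^{-\overline\xi\cdot x-|\xi|^2/2}=\zeta\,k_0(x),\qquad|\zeta|=e^{m(S,p)}.
\]
The left-hand side is the kernel of $B[S,p]$ multiplied on each side by a unitary Weyl operator $e_w\mapsto e^{-\overline\eta\cdot w-|\eta|^2/2}e_{w+\eta}$. The two norms thus differ by the factor $|\zeta|$, as claimed.

\section{Boundedness in the fermionic case}\label{sec:fermions}

In this section $\eps=-1$, and we prove Theorem \ref{thm:fermions}. With finitely many modes, $B[S]$ and $\tau(\Delta(S))$ are continuous functions of $S$. Inequalities between them need only be checked for regular $S$.

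\subsection{Necessity and the lower bound}
With finitely many modes, Proposition \ref{prop:factor} and Lemma \ref{lem:tau} give
\begin{equation}\label{eq:fermilow}
\mathcal E'(S)\le2\big(\Vert B[S]\Vert^4-1\big).
\end{equation}
Now let $B[S]$ be bounded, with infinitely many modes. Then $L$ is bounded, being the one-particle block of $B[S]$, and $K,M$ are Hilbert--Schmidt by Proposition \ref{prop:classical}(a). The operators $\Delta(S_n)$, extended by zero, are uniformly bounded and converge strongly to $\Delta(S)$. Hence their positive and negative parts converge strongly as well. By Fatou's lemma and \eqref{eq:trunc}, the inequality \eqref{eq:fermilow} remains true. This is the lower bound in \eqref{eq:fermi}.

\subsection{Sufficiency and the upper bound}
We begin with an estimate in finite dimension.

\begin{lem}\label{lem:fermiup}
With finitely many modes, and $\Delta=\Delta(S)$, we have
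\[
4\log\Vert B[S]\Vert\le\big(1+2\Vert L\Vert^2\big)\big(\Vert K\Vert_2^2+\Vert M\Vert_2^2\big)+\frac32\,\tau(\Delta).
\]
\end{lem}

\begin{proof}
Let $S$ be regular, and set $\beta=\Vert B[S]\Vert$ and $G=G_u+G_v=1+SS^*$. We divide the proof into two steps.

\textbf{1.} We first compute $\beta$. The outer factors in \eqref{eq:B} are unipotent, and $\det\Gamma(L)=(\det L)^{2^{n-1}}$ on the $2^n$-dimensional Fock space. Taking determinants in Proposition \ref{prop:polar}, we find $\beta^2=|\det L|/\prod\lambda_j$. Since $\det G_v=|\det L|^2$, it follows that
\[
\det G=|\det L|^2\prod_j(1+\lambda_j^2)(1+\lambda_j^{-2})=\beta^4\prod_j(1+\lambda_j^2)^2.
\]
By \eqref{eq:gram}, the eigenvalues of $G^{-1/2}\Delta G^{-1/2}$ are the numbers $\pm\nu_j$, where
\[
\nu_j=\frac{1-\lambda_j^2}{1+\lambda_j^2}\geq0,\qquad1+\nu_j=\frac2{1+\lambda_j^2}.
\]
Since $\pm\Delta\le\Delta_\pm$, the min-max principle gives $\prod(1+\nu_j)\le\det(G+\Delta_\pm)/\det G$ for both signs. Hence
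\begin{equation}\label{eq:det}
\beta^4=4^{-n}\det G\,\prod_j(1+\nu_j)^2\le\frac{\det(G+\Delta_+)\det(G+\Delta_-)}{4^n\det G}.
\end{equation}

\textbf{2.} We now estimate the right-hand side. We use Fischer's inequality $\det X\le\det X_{11}\det X_{22}$ for $X\geq0$, and the bound
\begin{equation}\label{eq:pert}
\det(X+Z)\le e^{\Tr Z}\det X,\qquad X\geq1,\quad Z\geq0.
\end{equation}
Set $\tau_1=\Tr(\Delta_-)_{11}$ and $\tau_2=\Tr(\Delta_+)_{22}$. We have $G+\Delta_+=2G_u+\Delta_-$ and $(G_u)_{11}=1+KK^*$. Therefore
\begin{align*}
\det(G+\Delta_+)&\le\det\big(2+2KK^*+(\Delta_-)_{11}\big)\det\big(G_{22}+(\Delta_+)_{22}\big)\\
&\le2^n\,e^{\Vert K\Vert_2^2+\tau_1/2+\tau_2}\det G_{22}.
\end{align*}
In the same way, $G+\Delta_-=2G_v+\Delta_+$ and $(G_v)_{22}=1+MM^*$ lead to
\[
\det(G+\Delta_-)\le2^n\,e^{\Vert M\Vert_2^2+\tau_2/2+\tau_1}\det G_{11}.
\]
Finally, since $G\geq1$, the Schur complement $G_{22}-G_{21}G_{11}^{-1}G_{12}$ is at least $1$. So \eqref{eq:pert} gives
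\[
\det G_{11}\det G_{22}\le e^{\Vert G_{12}\Vert_2^2}\det G.
\]
Here $G_{12}=K\overline L+LM^*$, and thus $\Vert G_{12}\Vert_2^2\le2\Vert L\Vert^2(\Vert K\Vert_2^2+\Vert M\Vert_2^2)$. Inserting these bounds in \eqref{eq:det} proves the lemma.
\end{proof}

Assume now that $S$ satisfies the conditions of Theorem \ref{thm:fermions}, and let $\Delta=\Delta(S)$. Let $\Pi$ be the projection onto the first $n$ modes of both summands. On the range of $\Pi$, we have
\[
\Delta(S_n)=\Pi\Delta\Pi-\Pi SJ(1-\Pi)S^*\Pi=Z-Z',
\]
where
\[
Z=\Pi\big(\Delta_++SP_2(1-\Pi)S^*\big)\Pi\geq0,\qquad Z'=\Pi\big(\Delta_-+SP_1(1-\Pi)S^*\big)\Pi\geq0.
\]
Lemma \ref{lem:tau} then yields
\[
\tau(\Delta(S_n))\le\Tr Z_{22}+\Tr Z'_{11}\le\tau(\Delta)+\Vert M\Vert_2^2+\Vert K\Vert_2^2=\mathcal E'(S).
\]
By Lemma \ref{lem:fermiup}, we have $4\log\Vert B[S_n]\Vert\le(\frac52+2\Vert L\Vert^2)\mathcal E'(S)$ for every $n$. In view of \eqref{eq:trunc}, the proof of Theorem \ref{thm:fermions} is complete.

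\section{Ground state energy of quadratic Hamiltonians}\label{sec:ham}

We prove Theorem \ref{thm:ham}. Both $-\inf H$ and $\varphi(\mathcal A)$ are the suprema of their truncations, so we may assume that there are finitely many modes. The space $\mathcal P$ is then dense in the Schwartz space, on which we may equivalently take the infimum.

The expectation of $H$ in the normalized coherent state with parameter $w$ is $\frac12\langle\mathcal A(w,\overline w),(w,\overline w)\rangle$. By homogeneity, $H$ can be bounded from below only if this real quadratic form is nonnegative, that is, only if $\mathcal A\geq0$. Assume that this holds, set $E=-\inf H$, and write
\[
\mathcal A^{1/2}=\begin{pmatrix}r&s\\\overline s&\overline r\end{pmatrix},\qquad r^*=r,\quad s^T=s.
\]
By Lemma \ref{lem:phi}, it suffices to prove that
\begin{equation}\label{eq:energy}
E\le\Vert s\Vert_2^2\le2E.
\end{equation}

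For any square matrices $\alpha,\beta$ and $d=\alpha a+\beta a^*$, normal ordering shows that $\sum_jd_j^*d_j-\Vert\beta\Vert_2^2$ is the Hamiltonian associated with the block matrix $X^*X$, where $X=\left(\begin{smallmatrix}\alpha&\beta\\\overline\beta&\overline\alpha\end{smallmatrix}\right)$. The choice $X=\mathcal A^{1/2}$ gives $H\geq-\Vert s\Vert_2^2$, which is the first inequality in \eqref{eq:energy}.

For the second one, suppose first that $\mathcal A>0$. By Williamson's normal form, $H=\sum\omega_jb_j^*b_j-E$, where $\omega_j>0$ and $b=UaU^*$ for some Bogoliubov unitary $U$. Taking $d_j=\sqrt{\omega_j}\,b_j$ above, we get $\mathcal A=X^*X$ and $E=\Vert\beta\Vert_2^2$. We apply Lemma \ref{lem:sqrt} with
\[
Y_1=\begin{pmatrix}\beta^T\\\alpha^T\end{pmatrix},\qquad Y_2=\begin{pmatrix}\alpha^*\\\beta^*\end{pmatrix},
\]
and obtain $\Vert s\Vert_2^2\le2\Vert\beta\Vert_2^2=2E$. In general, we replace $h$ by $h+\delta$ with $\delta>0$. This can only decrease $E$, and $s$ depends continuously on $\delta$. Letting $\delta\to0$ gives \eqref{eq:energy}.

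\section{Appendix}\label{sec:app}

\subsection{Square roots of block matrices}
We use the inequality of Araki and Yamagami \cite{AY1}: for bounded operators $X,X'$,
\begin{equation}\label{eq:AY}
\big\Vert\,|X|-|X'|\,\big\Vert_2\le\sqrt2\,\Vert X-X'\Vert_2.
\end{equation}
Hilbert--Schmidt conditions on square roots also govern the quasi-equivalence of quasi-free states \cite{PS,AY2}.

\begin{lem}\label{lem:sqrt}
If $D=Y_1Y_1^*+Y_2Y_2^*$, then $\Vert P_1D^{1/2}P_2\Vert_2^2\le\Vert P_1Y_1\Vert_2^2+\Vert P_2Y_2\Vert_2^2$.
\end{lem}

\begin{proof}
Set $Y=(Y_1,Y_2)$ and $Y'=(-JY_1,JY_2)$. Then
\[
|Y^*|=D^{1/2},\qquad|Y'^*|=JD^{1/2}J,\qquad Y-Y'=2(P_1Y_1,P_2Y_2).
\]
Since $\Vert D^{1/2}-JD^{1/2}J\Vert_2^2=8\Vert P_1D^{1/2}P_2\Vert_2^2$, the result follows from \eqref{eq:AY}.
\end{proof}

The next lemma is a variant of the comparison between the skew information and the quantum Fisher information, see \cite{Luo}.

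\begin{lem}\label{lem:phi}
Every bounded operator $D\geq0$ satisfies $\frac12\varphi(D)\le\Vert P_1D^{1/2}P_2\Vert_2^2\le4\varphi(D)$.
\end{lem}

\begin{proof}
Let $R=D^{1/2}$. We have $D_{12}=R_{11}R_{12}+R_{12}R_{22}$, and therefore
\[
2\Rea\Tr(Z^*D_{12})\le2\Vert R_{12}\Vert_2^2+\Vert R_{11}Z\Vert_2^2+\Vert ZR_{22}\Vert_2^2.
\]
Since $R_{ii}^2\le D_{ii}$, this proves the first inequality.

The quantity $\varphi$ does not increase when $D$ is truncated or replaced by $D+\delta$ with $\delta>0$. By strong convergence of the square roots and Fatou's lemma, it is thus enough to prove the second inequality when $D$ is a positive definite matrix of finite size. Let
\[
D^0=D_{11}\oplus D_{22},\qquad C=D-D^0,\qquad D^t=D^0+tC,\qquad R^t=(D^t)^{1/2},
\]
for $0\le t\le1$. Note that $D^t=(1-t)D^0+tD\geq(1-t)D^0$. The derivative $\dot R^t$ solves $R^t\dot R^t+\dot R^tR^t=C$. In an orthonormal eigenbasis of $D^t$, with eigenvalues $d_i$, we get
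\begin{align*}
\Vert\dot R^t\Vert_2^2&=\sum_{i,j}\frac{|C_{ij}|^2}{(\sqrt{d_i}+\sqrt{d_j})^2}\le\sum_{i,j}\frac{|C_{ij}|^2}{d_i+d_j}\\
&=\sup_Z\Big[2\Rea\Tr(Z^*C)-\Tr(Z^*D^tZ)-\Tr(ZD^tZ^*)\Big]\le\frac{2\varphi(D)}{1-t}.
\end{align*}
In the last step we replaced $D^t$ by $(1-t)D^0$; each of the two off-diagonal blocks of $C$ then contributes $\varphi(D)/(1-t)$. Integrating in $t$ gives $\Vert R-R^0\Vert_2^2\le8\varphi(D)$. As $R^0$ is block diagonal, we conclude that $2\Vert R_{12}\Vert_2^2\le8\varphi(D)$.
\end{proof}

\subsection{Positive and negative parts}

\begin{lem}\label{lem:tau}
In finite dimension, if $\Delta=Z-Z'$ with $Z,Z'\geq0$, then $\tau(\Delta)\le\Tr Z_{22}+\Tr Z'_{11}$.
\end{lem}

\begin{proof}
Since $\Delta\le Z$ and $Z\geq0$, we have $\Tr\Delta_+\le\Tr Z$. Hence
\[
\tau(\Delta)=\Tr\Delta_+-\Tr\Delta_{11}\le\Tr Z-\Tr Z_{11}+\Tr Z'_{11}=\Tr Z_{22}+\Tr Z'_{11}.\qedhere
\]
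\end{proof}

\end{document}
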